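\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bI}{\mathbf I}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\symdif}{\,\Delta\,}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Stability in Brascamp-Lieb-Luttinger inequalities]
{A Short Proof of Stability in Brascamp-Lieb-Luttinger Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brascamp-Lieb-Luttinger inequality says that certain multilinear integrals
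of indicator functions of subsets of the line do not decrease when each set is
replaced by a centered interval of the same measure. Christ determined the cases
of equality, and proved a quadratic stability estimate, for strictly admissible
data that satisfy a genericity condition. We give a short proof of both results,
in which genericity is not needed. Near a maximizer, the classical flow of
intervals is shown to increase the integral at least as fast, up to a constant
factor, as it decreases a second moment. The only geometric input is the
Brunn-Minkowski inequality for convex sets.
\end{abstract}

\maketitle

\section{Introduction}

If $E\subset\R$ is Lebesgue measurable and $0<|E|<\infty$, let
$E^\star=[-\frac12|E|,\frac12|E|]$. Fix an integer $m\ge2$, a finite set $J$,
and a family $\cL=(L_j:j\in J)$ of linear mappings $L_j:\R^m\to\R$.
A \emph{tuple} is a family $\bE=(E_j:j\in J)$ of measurable subsets of $\R$
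with finite, positive measures. Put $\bE^\star=(E_j^\star:j\in J)$ and
\[
\Phi(\bE)=\int_{\R^m}\prod_{j\in J}\one_{E_j}(L_jx)\,dx.
\]
The inequality of Rogers \cite{rogers} and of Brascamp, Lieb, and Luttinger
\cite{BLL} is
\begin{equation}\label{eq:BLL}
\Phi(\bE)\le\Phi(\bE^\star).
\end{equation}
The translations $\bE\mapsto(E_j+L_jv:j\in J)$, with $v\in\R^m$, preserve $\Phi$,
so every such translate of $\bE^\star$ gives equality. One asks whether these are
the only cases of equality, and whether near equality forces $\bE$ to be close
to one of them.

The basic example is the Riesz-Sobolev inequality, in which $m=2$ and the mappings
are $x_1$, $x_2$, and $x_1+x_2$. Burchard \cite{burchard} showed that there are no
other cases of equality if each of the three measures is less than the sum of the
other two. Some restriction of this kind is needed, since equality holds whenever
$E_1,E_2$ are intervals and $E_3\supset E_1+E_2$. Christ and Flock
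\cite{christflock} treated equality for $m=2$ and any number of mappings.
A stability estimate with the optimal exponent for the Riesz-Sobolev inequality,
in all dimensions, is in \cite{christRS}.

For arbitrary $m$, both questions were answered by Christ \cite{christBLL} under
three hypotheses, called nondegeneracy, strict admissibility, and genericity.
He suggested that the third might be superfluous. It fails for the Gowers norms,
which he treated by a separate argument \cite{christgowers}. It is absent from
the higher-dimensional theory of Christ and O'Neill \cite{christoneill}, which
relies on part of \cite{christBLL} and does not cover subsets of the line.

This paper gives a simpler proof of the theorems of \cite{christBLL}, using only
the first two hypotheses. No result of the papers just mentioned is assumed.

\section{Definitions and hypotheses}

The two hypotheses below are those of \cite{christBLL}.

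\begin{definition}
$\cL$ is \emph{nondegenerate} if no $L_j$ vanishes identically, no two of the $L_j$
are proportional, and $\bigcap_{i\ne j}\ker L_i=\{0\}$ for every $j\in J$.
\end{definition}

We assume throughout that $\cL$ is nondegenerate. For a tuple $\bE$ and $s\in\R$ define
\[
K_{j,\bE}(s)=\int_{\{L_jx=s\}}\ \prod_{i\ne j}\one_{E_i}(L_ix)\,d\sigma_j(x),
\]
where $\sigma_j$ is $(m-1)$--dimensional measure divided by the Euclidean norm of $L_j$.
This kernel does not depend on $E_j$, and $\Phi(\bE)=\int_{E_j}K_{j,\bE}$.
Given $\be\in(0,\infty)^J$, write
\[
a_j=e_j/2,\qquad B_j=[-a_j,a_j],\qquad \bB=(B_j:j\in J),\qquad K_j=K_{j,\bB}.
\]

\begin{definition}\label{defn:admissible}
$(\cL,\be)$ is \emph{strictly admissible} if, for every $j\in J$,
\begin{enumerate}
\item[(i)] some $x\in\R^m$ satisfies $|L_jx|=a_j$ and $|L_ix|<a_i$ for all $i\ne j$;
\item[(ii)] the left derivative of $K_j$ at $a_j$ is strictly negative.
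\end{enumerate}
\end{definition}

The genericity condition, which we do not impose, is that exactly $m$ of the
inequalities $|L_jx|\le a_j$ be equalities at each vertex of the polytope they define.

\begin{definition}
The \emph{deficit} of $\bE$, and its distance to the orbit of $\bE^\star$, are
\[
D(\bE)=\Phi(\bE^\star)-\Phi(\bE),\qquad
\delta(\bE)=\inf_{v\in\R^m}\max_{j\in J}|E_j\symdif(E_j^\star+L_jv)|.
\]
\end{definition}

Tuples are given the metric $\norm{\bE-\bF}=\sum_j|E_j\symdif F_j|$.
Since $|E^\star\symdif F^\star|=\big||E|-|F|\big|\le|E\symdif F|$, we have
\begin{equation}\label{eq:deltaLip}
\norm{\bE^\star-\bF^\star}\le\norm{\bE-\bF},\qquad
|\delta(\bE)-\delta(\bF)|\le2\norm{\bE-\bF}.
\end{equation}
Ordering $J$ and changing one set at a time gives the identity
\begin{equation}\label{eq:telescope}
\Phi(\bF)-\Phi(\bE)=\sum_{j}\int(\one_{F_j}-\one_{E_j})\,K_{j,\bG^j},
\end{equation}
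where $\bG^j$ has entries $F_i$ for $i<j$ and $E_i$ for $i\ge j$.

\begin{lemma}\label{lemma:Lip}
For each $M<\infty$ there is $C<\infty$ such that, for all tuples of sets of
measure at most $M$,
\[
\sup K_{j,\bE}\le C,\qquad \sup|K_{j,\bE}-K_{j,\bF}|\le C\norm{\bE-\bF}.
\]
Consequently $\Phi$ and $D$ are continuous. If $\bI$ is a tuple of intervals,
then $K_{j,\bI}$ is a Lipschitz function on $\R$.
\end{lemma}

\begin{proof}
Let $i\ne j$. The pair $L_i,L_j$ extends to a basis $\{L_n:n\in J'\}$ of
$(\R^m)^*$ with $J'\subset J$. Use this basis as coordinates and discard the
factors indexed by $J\setminus J'$. The result is
\[
K_{j,\bE}(s)\le C\prod_{n\in J'\setminus\{j\}}|E_n|\le CM^{m-2}|E_i|.
\]
This is the first bound. For the second, change one set at a time and apply the same
estimate with $E_i\symdif F_i$ in place of $E_i$. Continuity follows from
\eqref{eq:telescope} and \eqref{eq:deltaLip}. Finally, if $L_jy=1$, then
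$K_{j,\bI}(s+h)$ is the value at $s$ of the kernel of the tuple
$(I_i-hL_iy:i\in J)$, whose distance from $\bI$ is $O(|h|)$.
\end{proof}

We use the Brunn-Minkowski inequality \cite[\S7.1]{schneider} in the following form.
If $A,A'\subset\R^n$ are compact and convex, and $0<\theta<1$, then
\begin{equation}\label{eq:BM}
|\theta A+(1-\theta)A'|\ge|A|^\theta|A'|^{1-\theta}.
\end{equation}
Thus the volumes of compact parallel sections of a convex set form a log-concave
function. In particular $K_j$ is log-concave. It is also even, and an even
log-concave function is nonincreasing on $[0,\infty)$.

Strict admissibility will enter only through the inequalities
\begin{equation}\label{eq:strict}
0<K_j(a_j)<K_j(0).
\end{equation}
The first holds because, by (i), the section in question has nonempty relative
interior. The second follows from (ii) and monotonicity.

\section{Main results}

\begin{theorem}\label{thm:equality}
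Let $\cL$ be nondegenerate and let $(\cL,\be)$ be strictly admissible.
A tuple with $|E_j|=e_j$ for all $j$ satisfies $\Phi(\bE)=\Phi(\bE^\star)$
if and only if there is $v\in\R^m$ such that $E_j=E_j^\star+L_jv$, up to a null set,
for all $j\in J$.
\end{theorem}

\begin{theorem}\label{thm:stability}
Let $\cL$ be nondegenerate. Let $S\subset(0,\infty)^J$ be compact, and suppose that
$(\cL,\be)$ is strictly admissible for all $\be\in S$. There is $c>0$ such that
\[
\Phi(\bE)\le\Phi(\bE^\star)-c\,\delta(\bE)^2
\]
for every tuple $\bE$ with $(|E_j|:j\in J)\in S$.
\end{theorem}

With genericity added, these are Theorems 3.1 and 3.2 of \cite{christBLL}.
We know of no earlier proof without that hypothesis.
The exponent $2$ cannot be lowered. Indeed, if one entry $B_k$ of $\bB$ is replaced by
$[-a_k,a_k-h]\cup[a_k,a_k+h]$ with $h>0$ small, then $\delta\ge2h$, while $D=O(h^2)$
because $K_k$ is Lipschitz.

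The proof runs as follows. Let the components of the sets slide toward the origin,
merging as they meet. Along this flow,
\[
D(\bE)\ge\int_0^\infty P(\bE(t))\,dt
\qquad\text{and}\qquad
c\,\delta(\bE)^2\le\int_0^\infty Q(\bE(t))\,dt,
\]
where $P$ and $Q$ are explicit finite sums. The first is a lower bound for the rate of
increase of $\Phi$, and the second is half the rate of decrease of a second moment.
The main point, Proposition~\ref{prop:confined}, is that $P\ge cQ$ when the sets
differ from $B_j$ only near its endpoints. Two short reductions bring a general
tuple to this situation.

This comparison of rates replaces the second order expansion of \cite{christBLL}
and the subsequent hybrid analysis. A one-variable computation, Lemma~\ref{lemma:intervals},
replaces the study of the vertices and edges of a polytope. Genericity was used in
\cite{christBLL} for that expansion and for that study.

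Several ingredients are borrowed. The flow and its monotonicity come from \cite{BLL}.
The two reductions, in \S\ref{subsec:trim} and \S\ref{section:conclusion}, are adapted
from \cite{christRS} and \cite{christBLL}; the first becomes shorter here because the
measures of the sets are allowed to change. Lemma~\ref{lemma:intervals} is a
quantitative form of the classical Kneser-S\"uss proof of \eqref{eq:BM} and of its
equality case, in which sections are parametrized by volume and centroids are compared
\cite[\S7.1]{schneider}. Comparing the rates of change of two functionals along one flow
is familiar from the method of Bakry and \'Emery \cite{bakryemery}. For interaction
energies, derivatives along continuous symmetrization were estimated in \cite{CHVY},
and second moments were used to prove stability in \cite{yanyao}.

\section{A flow of sets}

A set is \emph{elementary} if it is a finite union of compact intervals of positive
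length, and a tuple is elementary if all its entries are. The midpoint of an interval
$I$ is denoted by $z(I)$.

Let $E$ be elementary. For $t\ge0$, move each connected component $I$ of $E$ to
$I^\star+e^{-t}z(I)$, until two components touch. Then regard touching components as one
interval, and start again. This defines elementary sets $E(t)$ for all $t\ge0$,
which have measure $|E|$ and vary continuously in measure. Since two intervals
approaching the origin must eventually touch, a single interval remains after finitely
many mergers, and $E(t)\to E^\star$ as $t\to\infty$. Moreover,
\begin{equation}\label{eq:trap}
[-p,p]\subset E\subset[-q,q]\quad\Longrightarrow\quad[-p,p]\subset E(t)\subset[-q,q].
\end{equation}
Indeed, an interval $I$ contains $[-p,p]$ exactly when $|z(I)|\le\frac12|I|-p$, and lies in
$[-q,q]$ exactly when $|z(I)|\le q-\frac12|I|$. Both conditions persist as $|z(I)|$ decreases.

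For an elementary tuple put $\bE(t)=(E_j(t):j\in J)$. A \emph{cell} of $\bE$ is a tuple
$\bI$ in which each $I_j$ is a component of $E_j$. Define
\begin{align*}
P(\bE)&=\sum_{\text{cells }\bI}\Phi(\bI)\log\frac{\Phi(\bI^\star)}{\Phi(\bI)},\\
Q(\bE)&=\min_{y\in\R^m}\ \sum_{j\in J}\ \sum_{\text{components $I$ of $E_j$}}|I|\,(z(I)-L_jy)^2,
\end{align*}
where cells with $\Phi(\bI)=0$ contribute $0$ to $P$.

\begin{lemma}\label{lemma:P}
Let $\bE$ be elementary. Every term of $P(\bE)$ is nonnegative, $\Phi(\bE(t))$ is
nondecreasing in $t$, and
\[
D(\bE)\ge\int_0^\infty P(\bE(t))\,dt.
\]
\end{lemma}

\begin{proof}
Let $t_0>0$ be a time at which no merger occurs, and let $\bI$ be a cell of $\bE(t_0)$.
The function
\[
h(\lambda)=\Phi\big(I_j^\star+\lambda z(I_j):j\in J\big)
\]
gives the volumes of the sections of the symmetric convex set
$\{(x,\lambda):L_jx-\lambda z(I_j)\in I_j^\star\text{ for all }j\}$.
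It is therefore even and log-concave, hence nonincreasing on $[0,\infty)$.
In particular $\Phi(\bI^\star)=h(0)\ge h(1)=\Phi(\bI)$.

For $t$ near $t_0$, $\Phi(\bE(t))$ is the sum over the cells of the nondecreasing
functions $h(e^{t_0-t})$. Being continuous across mergers, it is nondecreasing on
$[0,\infty)$. For almost every $t_0$, all the summands are differentiable at $t_0$.
If $h(1)>0$, then $h(\lambda)\ge h(0)^{1-\lambda}h(1)^\lambda$ on $[0,1]$, with equality at
$\lambda=1$, so the derivative of the corresponding summand is
\[
-h'(1)\ge h(1)\log\big(h(0)/h(1)\big).
\]
Thus $\frac{d}{dt}\Phi(\bE(t))\ge P(\bE(t))$ almost everywhere. The increment of a
nondecreasing function is at least the integral of its derivative, and
$\Phi(\bE(t))\to\Phi(\bE^\star)$.
\end{proof}

\begin{lemma}\label{lemma:Q}
If $\bE$ is elementary, then
\[
\int_0^\infty Q(\bE(t))\,dt\ge\tfrac1{32}\,\delta(\bE)^2\min_j|E_j|.
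\]
\end{lemma}

\begin{proof}
Consider the excess second moment
\[
W(\bE)=\min_{y\in\R^m}\sum_j\Big(\int_{E_j}(s-L_jy)^2\,ds-\int_{E_j^\star}s^2\,ds\Big).
\]
The expression being minimized is a quadratic polynomial in $y$. Along the flow its
leading part $\sum_j|E_j|(L_jy)^2$ is fixed and positive definite, and its other
coefficients vary continuously. So $W(\bE(t))$ is continuous. Since
$\int_I(s-p)^2\,ds=|I|(z(I)-p)^2+\frac1{12}|I|^3$ for every interval $I$, the difference
$W-Q$ depends only on the lengths of the components, and vanishes after the last merger.
Also $Q$ is homogeneous of degree $2$ in the midpoints. Hence
$\frac d{dt}W=\frac d{dt}Q=-2Q$ between mergers, and $W(\bE(t))\to0$. It follows that
\[
W(\bE)=2\int_0^\infty Q(\bE(t))\,dt.
\]
On the other hand, if $|A|=2a$, then
\[
\int_As^2\,ds-\int_{A^\star}s^2\,ds=\int_{A\symdif A^\star}|s^2-a^2|\,ds
\ge a\int_{A\symdif A^\star}\big||s|-a\big|\,ds\ge\frac a8\,|A\symdif A^\star|^2,
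\]
because $\{s:||s|-a|\le u\}$ has measure at most $4u$ for all $u>0$.
Taking $A=E_j-L_jy$ gives $W(\bE)\ge\frac1{16}\delta(\bE)^2\min_j|E_j|$.
\end{proof}

\section{Analysis for intervals}

For a tuple of intervals, the deficit controls the midpoints, and the right translation
is supplied by a centroid.

\begin{lemma}\label{lemma:intervals}
Let $\bI$ be a tuple of compact intervals, let $j\in J$, and suppose that
$K_{j,\bI}\ge\kappa>0$ on $I_j$. Let $b$ be the centroid of the convex body
$\{x:L_ix\in I_i\text{ for all }i\in J\}$. Then
\[
D(\bI)\ge\frac{\kappa^2}{2\Phi(\bI)}\,\big(z(I_j)-L_jb\big)^2.
\]
\end{lemma}

\begin{proof}
Write $F=K_{j,\bI}$, $G=K_{j,\bI^\star}$, and $V=\Phi(\bI)=\int_{I_j}F$.
If $L_ix$ and $L_ix'$ belong to $I_i$, then $\frac12L_i(x-x')\in I_i^\star$.
Thus \eqref{eq:BM}, in dimension $m-1$, gives
\begin{equation}\label{eq:sections}
G\big(\tfrac12(s-s')\big)\ge\sqrt{F(s)F(s')}\qquad\text{for all }s,s'\in I_j.
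\end{equation}
Let $q:[0,1]\to I_j$ be the inverse of $s\mapsto V^{-1}\int_{\min I_j}^sF$.
Since $F$ is continuous and positive on $I_j$, the function $q$ is $C^1$, and
$q'=V/F(q)\le V/\kappa$. Set
\[
u(t)=\tfrac12\big(q(t)-q(1-t)\big),\qquad w(t)=\tfrac12\big(q(t)+q(1-t)\big).
\]
Then $u$ maps $[0,1]$ onto $I_j^\star$, $0<u'\le V/\kappa$, and
$u'(t)^2-w'(t)^2=q'(t)q'(1-t)>0$. By \eqref{eq:sections} and the inequality
$(1-\xi)^{-1/2}\ge1+\xi/2$ for $0\le\xi<1$,
\[
\Phi(\bI^\star)=\int_0^1G(u)\,u'\,dt
\ge V\int_0^1\frac{u'\,dt}{\sqrt{(u')^2-(w')^2}}
\ge V+\frac{\kappa^2}{2V}\int_0^1(w')^2\,dt.
\]
Now $w(0)=z(I_j)$, while
\[
\int_0^1w\,dt=\int_0^1q\,dt=V^{-1}\int_{I_j}sF(s)\,ds=L_jb.
\]
Hence $(z(I_j)-L_jb)^2\le\big(\int_0^1|w'|\big)^2\le\int_0^1(w')^2$.
\end{proof}

\section{Analysis near a maximizer}\label{section:local}

Fix $\be$ such that $(\cL,\be)$ is strictly admissible. In this section the positive
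constants $c,C$, and those implicit in the $O$ notation, depend only on $\cL$ and $\be$.

\subsection{Comparison of rates}

For $0<r\le\frac12\min_ja_j$, call a tuple \emph{$r$--confined} if it is elementary and
\[
[-a_j+r,\,a_j-r]\subset E_j\subset[-a_j-r,\,a_j+r]\qquad\text{for all }j\in J.
\]

\begin{proposition}\label{prop:confined}
There are $r,c>0$ such that every $r$--confined tuple satisfies
\[
P(\bE)\ge c\,Q(\bE)\qquad\text{and}\qquad D(\bE)\ge c\,\delta(\bE)^2.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:trap}, the flow preserves $r$--confinement. So the second inequality follows
from the first, applied to each $\bE(t)$, together with Lemmas~\ref{lemma:P} and
\ref{lemma:Q}.

To prove the first, let $I_j$ be the component of $E_j$ that contains $[-a_j+r,a_j-r]$,
and let $\bI=(I_j:j\in J)$. Both $\bI$ and $\bI^\star$ are within distance $O(r)$ of $\bB$.
By Lemma~\ref{lemma:Lip}, $K_{j,\bI}$ and $K_{j,\bI^\star}$ are both equal to $K_j+O(r)$,
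uniformly on $\R$. Recall that $K_j$ is Lipschitz, even, and nonincreasing on $[0,\infty)$.
By \eqref{eq:strict} we may therefore fix $r>0$, $\kappa>0$, and $\gamma>1$, depending only
on $\cL$ and $\be$, so that for every $j$,
\begin{alignat}{2}
K_{j,\bI}(s)&\ge\kappa&\qquad&\text{if }|s|\le a_j+r,\label{eq:lower}\\
K_{j,\bI^\star}(s')&\ge\gamma K_{j,\bI}(s)&&\text{if }|s'|\le r\text{ and }\big||s|-a_j\big|\le r.
\label{eq:gap}
\end{alignat}
Let $b$ be the centroid associated to $\bI$ in Lemma~\ref{lemma:intervals}.
We bound two kinds of terms of $P(\bE)$ from below.

The first is the term of $\bI$ itself. By \eqref{eq:lower},
$c\le\Phi(\bI)\le\Phi(\bI^\star)\le C$. Using $\log\xi\ge1-\xi^{-1}$, and then
Lemma~\ref{lemma:intervals} for each $j$, we obtain
\begin{equation}\label{eq:maincell}
\Phi(\bI)\log\frac{\Phi(\bI^\star)}{\Phi(\bI)}\ge c\,D(\bI)
\ge c\sum_j|I_j|\,(z(I_j)-L_jb)^2.
\end{equation}

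Next let $A\ne I_j$ be a component of some $E_j$, and let $\bF$ be the cell obtained from
$\bI$ by putting $A$ in place of $I_j$. The interval $A$ lies within distance $r$ of $a_j$
or of $-a_j$, so $A^\star\subset[-r,r]$. By \eqref{eq:lower} and \eqref{eq:gap},
\[
\Phi(\bF)=\int_AK_{j,\bI}\ge\kappa|A|,\qquad
\Phi(\bF^\star)=\int_{A^\star}K_{j,\bI^\star}\ge\gamma\,\Phi(\bF).
\]
Since $z(A)$ and $L_jb$ both lie in $[-2a_j,2a_j]$, it follows that
\begin{equation}\label{eq:sidecell}
\Phi(\bF)\log\frac{\Phi(\bF^\star)}{\Phi(\bF)}\ge\kappa|A|\log\gamma
\ge c\,|A|\,(z(A)-L_jb)^2.
\end{equation}

The cells considered are distinct, and all remaining terms of $P(\bE)$ are nonnegative.
Add \eqref{eq:maincell} to \eqref{eq:sidecell}, summed over all $j$ and $A$. The right-hand
side is $c$ times the sum that defines $Q(\bE)$, evaluated at $y=b$.
\end{proof}

\subsection{Reduction to confined tuples}\label{subsec:trim}

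\begin{proposition}\label{prop:local}
There are $\eps,c>0$ such that $D(\bE)\ge c\,\delta(\bE)^2$ for every elementary tuple
with $\norm{\bE-\bB}\le\eps$.
\end{proposition}

\begin{proof}
Let $r$ be as in Proposition~\ref{prop:confined}. By \eqref{eq:strict} and log-concavity,
there is $\eta>0$ such that
\[
K_j(a_j-r)\ge K_j(a_j)+\eta,\qquad K_j(a_j+r)\le K_j(a_j)-\eta\qquad\text{for all }j.
\]
Let $\eps\le1$. Define an $r$--confined tuple $\bF$ by setting
\[
F_j=\big(E_j\cup[-a_j+r,a_j-r]\big)\cap[-a_j-r,a_j+r]
\]
and discarding isolated points. Put $g_j=\one_{F_j}-\one_{E_j}$ and $\tau=\norm{\bE-\bF}$.
Up to null sets, both $F_j\symdif B_j$ and $F_j\symdif E_j$ are contained in
$E_j\symdif B_j$. So $\tau\le\eps$, and every tuple whose $j$th entry is $E_j$ or $F_j$ for
each $j$ is within distance $\eps$ of $\bB$. By \eqref{eq:telescope} and Lemma~\ref{lemma:Lip},
\[
\Phi(\bF)-\Phi(\bE)=\sum_j\int g_jK_j+O(\eps\tau).
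\]
By \eqref{eq:deltaLip}, the same reasoning applies to $\bE^\star$ and $\bF^\star$.
The function $\one_{F_j^\star}-\one_{E_j^\star}$ has the same integral as $g_j$, has no larger
$L^1$ norm, and is supported within distance $\eps$ of $\{\pm a_j\}$, where
$K_j=K_j(a_j)+O(\eps)$. Thus
\[
\Phi(\bF^\star)-\Phi(\bE^\star)=\sum_jK_j(a_j)\int g_j+O(\eps\tau).
\]
Almost everywhere, $g_j=1$ only where $|s|\le a_j-r$, and $g_j=-1$ only where $|s|\ge a_j+r$.
Subtracting the last two equations therefore gives
\[
D(\bE)-D(\bF)=\sum_j\int g_j\cdot\big(K_j-K_j(a_j)\big)+O(\eps\tau)\ge(\eta-C\eps)\tau.
\]
Choose $\eps$ so that $C\eps\le\eta/2$. By Proposition~\ref{prop:confined} and the bound
$\tau\le1$, we get $D(\bE)\ge c\,(\delta(\bF)^2+\tau^2)$. Finally,
$\delta(\bE)\le\delta(\bF)+2\tau$ by \eqref{eq:deltaLip}.
\end{proof}

\section{Conclusion of the proofs}\label{section:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
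Fix $\be\in S$, and take $\bB$ and $\eps$ from Proposition~\ref{prop:local}.
Since $S$ is compact, it suffices to prove $D(\bE)\ge c\,\delta(\bE)^2$, with
$c=c(\cL,\be)>0$, for all tuples satisfying
\[
\norm{\bE^\star-\bB}=\sum_j\big||E_j|-e_j\big|<\eps/2.
\]
This condition is open, $D$ and $\delta$ are continuous, and elementary tuples are dense.
So we may suppose that $\bE$ is elementary. Let $\delta_0=\eps/(2|J|)$.

If $\delta(\bE)\le\delta_0$, then some translate $(E_j-L_jv:j\in J)$ is within distance
$\eps$ of $\bB$. Translation changes neither $D$ nor $\delta$, and
Proposition~\ref{prop:local} applies.

If $\delta(\bE)>\delta_0$, then $\delta(\bE(t))=\delta_0$ for some $t$, because
$\delta(\bE(t))$ is continuous and tends to $0$. The flow preserves measures, so the previous
case applies to $\bE(t)$. By Lemma~\ref{lemma:P},
\[
D(\bE)\ge D(\bE(t))\ge c\,\delta_0^2.
\]
This suffices, since $\delta(\bE)\le2\max_j|E_j|\le2\max_je_j+\eps$.
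\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Translates of $\bE^\star$ give equality. Conversely, if $D(\bE)=0$, then
Theorem~\ref{thm:stability} with $S=\{\be\}$ provides $v_n\in\R^m$ such that
$|E_j\symdif(E_j^\star+L_jv_n)|\to0$ for all $j$. Each sequence $(L_jv_n)$ is bounded, because
$0<|E_j|<\infty$. The $L_j$ span $(\R^m)^*$, so $(v_n)$ is bounded too, and any of its limit
points has the required property.
\end{proof}

\end{document}
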